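# A short proof that normed spaces are very strict CD(0,∞)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnabosco proved a stability theorem for the very strict CD condition. He used it to show that $\mathbb R^N$ with a crystalline norm and Lebesgue measure is very strict $\mathsf{CD}(0,\infty)$. The hard step is the uniqueness of the minimizer of a secondary transport problem, which he obtains by a case analysis over the faces of the unit ball. We replace this step by a short volume argument that uses only convexity of the cost. The resulting proof works for every norm. We also give a single short proof of the compact and non-compact versions of the stability theorem.

## 1. Introduction

Let $(M,d)$ be a complete separable metric space. Let $\mathfrak m$ be a nonzero Borel measure with $\int e^{-a\,d(o,x)^2}d\mathfrak m(x)<\infty$ for some $a>0$ and $o\in M$. Write $\mathcal P_2$ for the probability measures with finite second moment, and $\mathcal P_{ac}\subset\mathcal P_2$ for the absolutely continuous ones. Set $\operatorname{Ent}(\rho\mathfrak m)=\int\rho\log\rho\,d\mathfrak m$, and $\operatorname{Ent}=+\infty$ on $\mathcal P_2\setminus\mathcal P_{ac}$.

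An *optimal geodesic plan* is a probability measure on constant-speed geodesics $[0,1]\to M$ whose endpoint law is optimal for the cost $d^2$. The entropy is *$K$-convex along it* if its time marginals $\mu_t$ satisfy
$$
\operatorname{Ent}(\mu_t)\le(1-t)\operatorname{Ent}(\mu_0)+t\operatorname{Ent}(\mu_1)-\tfrac K2\,t(1-t)W_2^2(\mu_0,\mu_1),\qquad 0<t<1.
$$
Let $\operatorname{restr}_s^t$ restrict a curve to $[s,t]$ and reparametrize it affinely on $[0,1]$. Following Schultz [S], in the formulation of [M], the space is **very strict $\mathsf{CD}(K,\infty)$** if any $\mu,\nu\in\mathcal P_{ac}$ are joined by an optimal geodesic plan $\eta$ with the following property. The entropy is $K$-convex along $(\operatorname{restr}_s^t)_\#(f\eta)$ for all $0\le s<t\le1$ and all bounded Borel $f\ge0$ with $\int f\,d\eta=1$.

Let $\lambda$ be Lebesgue measure and $|\cdot|$ the Euclidean norm on $\mathbb R^N$.

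**Theorem A.** *For every norm $\|\cdot\|$, the space $(\mathbb R^N,\|\cdot\|,\lambda)$ is very strict $\mathsf{CD}(0,\infty)$.*

**Theorem B.** *Let $h:\mathbb R^N\to[0,\infty)$ be convex. Let $\mu,\nu\in\mathcal P_2(\mathbb R^N)$ have finite optimal transport cost for $h(y-x)$, and assume $\mu\ll\lambda$. Among the optimal plans, exactly one minimizes $\int|y-x|^2d\pi$, and it is induced by a map.*

### Previous results

Every finite-dimensional normed space satisfies the weak CD condition, by a theorem of Cordero-Erausquin, Sturm and Villani [V, concluding chapter].

Magnabosco proved Theorem A for crystalline norms [M, Corollary 3.6], and Theorem B for their squares [M, Theorem 3.2]. He first establishes a two-level cyclical monotonicity property. He then proves Theorem B by a density-point argument in five cases, organized by the faces of the unit ball. Finally he approximates by smooth norms and applies the weak CD theorem and his stability theorem.

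The simplest earlier proof of the crystalline case of Theorem B that I know is due to Liu, Magnabosco and Xia [LMX]. It retains two-level monotonicity and density points, and requires a "cylinder-like" condition on the norm. They verify this condition for crystalline, strictly convex and planar norms, and observe that it fails for $\sqrt{x^2+y^2}+|z|$ on $\mathbb R^3$.

The existence of optimal maps is not new. Champion and De Pascale [CD] proved it when $h$ is a norm. Bianchini and Bardelloni [BB] proved it for superlinear convex costs, using a Sudakov decomposition and a secondary quadratic problem on its pieces.

### What is new

The contribution is the short proof below and, to my knowledge, Theorem A for arbitrary norms. The proof has three steps.

1. Trajectories of a secondary minimizer do not collide, by convexity of the cost.
2. *Some* secondary minimizer satisfies the usual density and entropy bounds, by smoothing the cost.
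3. If a secondary minimizer split mass, steps 1 and 2 would give two disjoint flows out of one set, each keeping almost the full volume of that set. This is impossible at small times.

Hence the minimizer is unique, so *every* secondary minimizer satisfies the entropy bound. This gives the very strict condition.

We use no cyclical monotonicity, density points, decomposition into faces or rays, or property of the unit ball beyond convexity. Neither the weak CD theorem nor the stability theorem is needed. Section 6 proves the stability theorem separately, so that all the main results of [M] are covered.

Several ideas are borrowed. Secondary minimization is used in [AKP, R, M], and Lemma 1(c) and the limit step of Lemma 2 condense [M, Propositions 3.3 and 3.5]. Mixing trajectories at an intermediate time appears in [RS]. The Jacobian computation is the classical one going back to McCann [Mc]. Step 3 adapts the overlap argument of Gigli [G] and Cavalletti–Huesmann [CH], in the form given by Cavalletti–Mondino [CM]. Those papers assume that the space is (essentially) non-branching. Our point is that the argument can be run entirely within the class of secondary minimizers, where step 1 replaces that assumption.

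## 2. Notation and standard facts

Besides basic measure theory, including disintegration and gluing, we use four standard facts.

* **Entropy** [AGS2, §7.1]. On $\mathcal P_2$ the negative part of $\rho\log\rho$ is integrable, and $\operatorname{Ent}$ is $W_2$-lower semicontinuous.
* **Duality** [V, Theorem 5.10]. Let $\tau$ be optimal for a continuous cost $k$ on $B\times B$, with $B$ compact. There is a continuous $\psi$ on $B$ such that, for $\tau$-a.e. $(x,y)$, the point $y$ minimizes $k(x,\cdot)-\psi$ over $B$.
* **Alexandrov's theorem** [V, Theorem 14.25]. At almost every point, a locally semiconcave $\varphi$ on $\mathbb R^N$ has a second-order Taylor expansion with symmetric Hessian $D^2\varphi$, and $\nabla\varphi$ is approximately differentiable with differential $D^2\varphi$.
* **Change of variables** [AGS1, Lemma 5.5.3]. Let $\mu=\rho\lambda$, and let $S$ be injective and approximately differentiable on a Borel set of full $\mu$-measure. Then $S_\#\mu\ll\lambda$ if and only if $\det DS\ne0$ $\mu$-a.e. In that case its density $\rho'$ satisfies $\rho'(S)\,|\det DS|=\rho$ $\mu$-a.e.

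In Sections 2–5, $h:\mathbb R^N\to[0,\infty)$ is convex, and a *plan* is an element of $\mathcal P_2(\mathbb R^N\times\mathbb R^N)$. Put
$$
p_t(x,y)=(1-t)x+ty,\qquad \pi_t=(p_t)_\#\pi,
$$
so that $\pi_0$ and $\pi_1$ are the marginals of $\pi$. Define the two-component cost
$$
c(v)=\big(h(v),|v|^2\big),\qquad C(\pi)=\big(C_1(\pi),C_2(\pi)\big)=\int c(y-x)\,d\pi .
$$
We compare costs in the lexicographic order $\preceq$. On $\mathbb R^2$ this order is preserved by addition and positive scaling, and componentwise inequality implies it.

Call $\pi$ **minimal** if $C(\pi)$ is finite and is least among plans with the same marginals. These are exactly the minimizers in Theorem B. They exist whenever the optimal $h$-cost is finite, because the plans with given marginals form a weakly compact set on which $C_1$ and $C_2$ are lower semicontinuous.

## 3. Cutting and pasting

**Lemma 1.** *Let $\pi$ be minimal.*

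*(a) Every plan $\sigma$ with $\sigma\le\kappa\pi$ for some constant $\kappa$ is minimal.*

*(b) For $0<t<1$ there is a Borel map $F$ with $F\circ p_t=\mathrm{id}$ $\pi$-a.e. Consequently, if $\pi=\frac12(\tau^1+\tau^2)$ with $\tau^1\perp\tau^2$, then $\tau^1_t\perp\tau^2_t$.*

*(c) If $h$ is the square of a norm, then $(p_s,p_t)_\#\pi$ is minimal for $0\le s<t\le1$.*

*Proof.* (a) The cost of $\sigma$ is finite. If $\sigma'$ had the same marginals and smaller cost, then $\pi+(\sigma'-\sigma)/\kappa$ would be a plan with the marginals of $\pi$ and smaller cost than $\pi$.

(b) Let $(X,Y)$ have law $\pi$, and let $Z=p_t(X,Y)$. Let $(X',Y')$ be a conditionally independent copy of $(X,Y)$ given $Z$. Put $V=Y-X$ and $V'=Y'-X'$. The law of $(X,Y')$ has the same marginals as $\pi$, and
$$
Y'-X=(Z-X)+(Y'-Z)=tV+(1-t)V'.
$$
Therefore
$$
\mathbb E\,h(Y'-X)\le C_1(\pi),\qquad \mathbb E|Y'-X|^2=C_2(\pi)-t(1-t)\,\mathbb E|V-V'|^2 .
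$$
Minimality forces $V=V'$, and hence $(X,Y)=(X',Y')$, almost surely. So the conditional law of $(X,Y)$ given $Z$ is a Dirac mass $\delta_{F(Z)}$.

If $\tau^1,\tau^2$ are concentrated on disjoint Borel sets $E_1,E_2$, then $\tau^1_t,\tau^2_t$ are concentrated on the disjoint sets $F^{-1}(E_1),F^{-1}(E_2)$.

(c) Let $\sigma$ be any plan from $\pi_s$ to $\pi_t$. By gluing, there are random points $X,P,Q,Y$ such that $(X,P)$, $(P,Q)$, $(Q,Y)$ have laws $(p_0,p_s)_\#\pi$, $\sigma$, $(p_t,p_1)_\#\pi$ respectively. Both components of $c$ are convex and 2-homogeneous. Hence, componentwise,
$$
c(Y-X)\le\frac{c(P-X)}{s}+\frac{c(Q-P)}{t-s}+\frac{c(Y-Q)}{1-t}.
$$
A term with zero denominator is omitted, since its increment vanishes. Taking expectations and using the minimality of $\pi$,
$$
C(\pi)\preceq\mathbb E\,c(Y-X)\preceq s\,C(\pi)+\frac{C(\sigma)}{t-s}+(1-t)\,C(\pi).
$$
Thus $C(\sigma)\succeq(t-s)^2C(\pi)=C\big((p_s,p_t)_\#\pi\big)$. ∎

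## 4. One good minimal plan

**Lemma 2.** *Let $\mu=\rho\lambda$ and $\nu$ be compactly supported probability measures. There is a minimal plan $\tau$ from $\mu$ to $\nu$ such that, for all $0<t<1$,*
$$
\tau_t\le(1-t)^{-N}\|\rho\|_{L^\infty}\,\lambda\qquad\text{if $\rho$ is bounded,}\tag{1}
$$
$$
\operatorname{Ent}(\tau_t)\le(1-t)\operatorname{Ent}(\tau_0)+t\operatorname{Ent}(\tau_1).\tag{2}
$$

*Proof.* Let $B$ be a closed ball containing both supports.

*The smooth case.* Suppose that $h$ is smooth and $D^2h\ge\varepsilon I$ for some $\varepsilon>0$. Then $\nabla h$ is a diffeomorphism of $\mathbb R^N$. Take any minimal plan $\tau$, take $\psi$ from duality, and set
$$
\varphi(x)=\min_{y\in B}\,\big[h(y-x)-\psi(y)\big],\qquad x\in\mathbb R^N.
$$
The functions under the minimum have locally uniformly bounded Hessians in $x$, so $\varphi$ is locally semiconcave.

For $\tau$-a.e. $(x,y)$, Alexandrov's theorem applies at $x$, and $h(y-\cdot)-\varphi$ attains its minimum at $x$. Thus
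$$
\nabla h(y-x)=-\nabla\varphi(x),\qquad H:=D^2h(y-x)\ge D^2\varphi(x).
$$
So $\tau$ is induced by the map $T(x)=x+(\nabla h)^{-1}(-\nabla\varphi(x))$. Its approximate differential $DT=H^{-1}(H-D^2\varphi)$ is similar to the positive semidefinite matrix $H^{-1/2}(H-D^2\varphi)H^{-1/2}$. It therefore has real eigenvalues $\alpha_1,\dots,\alpha_N\ge0$.

Put $T_t=(1-t)\,\mathrm{id}+tT$ and $J_t=\det DT_t$. By the weighted AM–GM inequality,
$$
J_t=\prod_{i=1}^N(1-t+t\alpha_i)\ \ge\ \max\big\{(1-t)^N,\ (J_1)^t\big\}.
$$
For $0<t<1$, Lemma 1(b) shows that $T_t$ is injective on a set of full $\mu$-measure. By change of variables, $\tau_t=\rho_t\lambda$ with
$$
\rho_t(T_t)\,J_t=\rho\qquad\mu\text{-a.e.}\tag{3}
$$
This gives (1).

For (2) we may assume that both endpoint entropies are finite, so $\nu=\rho_1\lambda$. Exchanging $x$ and $y$ in the argument above shows that $\tau$ is also concentrated on a graph over $y$. So $T$ is injective on a set of full $\mu$-measure, and (3) also holds at $t=1$. Hence, $\mu$-a.e.,
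$$
\log\rho_t(T_t)\le\log\rho-t\log J_1=(1-t)\log\rho+t\log\rho_1(T).
$$
Integrating against $\mu$ gives (2).

*The general case.* Mollify $h$ to obtain a smooth convex $g_\varepsilon\ge0$ with $|g_\varepsilon-h|\le\varepsilon^2$ on $B-B$. Let $\tau^\varepsilon$ be the plan given by the smooth case for the cost $g_\varepsilon+\varepsilon|\cdot|^2$. Let $\pi$ be a minimal plan from $\mu$ to $\nu$ for $h$. With $C$ still defined by $h$, optimality of $\tau^\varepsilon$ gives
$$
C_1(\tau^\varepsilon)+\varepsilon C_2(\tau^\varepsilon)\le C_1(\pi)+\varepsilon C_2(\pi)+2\varepsilon^2 .
$$
Since $C_1(\tau^\varepsilon)\ge C_1(\pi)$, we also get $C_2(\tau^\varepsilon)\le C_2(\pi)+2\varepsilon$.

Let $\tau$ be a weak limit point of $\tau^\varepsilon$ as $\varepsilon\to0$. The last two inequalities give $C(\tau)\le C(\pi)$ componentwise, so $\tau$ is minimal. Along the same subsequence $\tau^\varepsilon_t\to\tau_t$ in $W_2$, because these measures are all supported in $B$. The marginals are fixed, so (1) and (2) pass to the limit. ∎

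## 5. Proofs of Theorems B and A

**Proof of Theorem B.** It suffices to show that every minimal plan $\pi$ from $\mu=\rho\lambda$ to $\nu$ is induced by a map. Indeed, the average of two distinct such plans would be minimal but not induced by a map.

Disintegrate $\pi=\int\delta_x\otimes\pi^x\,d\mu(x)$, and suppose that $\pi$ is not induced by a map. A probability measure that is not a Dirac mass charges two disjoint balls with rational centres and radii, and there are only countably many such pairs. So there are disjoint balls $B_1,B_2$, a number $\delta>0$, and a bounded Borel set $A$ with $\lambda(A)>0$, such that
$$
a_i(x):=\rho(x)\,\pi^x(B_i)\ge\delta\qquad(x\in A,\ i=1,2).
$$
The plans
$$
\sigma^i=\frac{\mathbf 1_A(x)\,\mathbf 1_{B_i}(y)}{\lambda(A)\,a_i(x)}\;\pi
$$
have compact support and the same first marginal $u=\mathbf 1_A\lambda/\lambda(A)$. By Lemma 1(a), the plans $\sigma^1$, $\sigma^2$ and $\frac12(\sigma^1+\sigma^2)$ are minimal.

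Let $\tau^i$ be the plan given by Lemma 2 for the marginals of $\sigma^i$. Both are minimal, so $C(\tau^i)=C(\sigma^i)$. Hence $\tau=\frac12(\tau^1+\tau^2)$ has the same marginals and cost as $\frac12(\sigma^1+\sigma^2)$, and is minimal too.

Since $B_1$ and $B_2$ are disjoint, $\tau^1\perp\tau^2$. Lemma 1(b) gives $\tau^1_t\perp\tau^2_t$ for $0<t<1$. The two densities are thus carried by disjoint sets, and (1) yields
$$
\tau_t\le\frac{\lambda}{2\,(1-t)^N\lambda(A)} .
$$
As $t\to0$ we have $\tau_t\to u$ weakly, so $u\le\lambda/(2\lambda(A))$. Evaluating on $A$ gives $1\le\frac12$, a contradiction. ∎

**Proof of Theorem A.** Take $h=\|\cdot\|^2$. We claim that *every minimal plan $\pi$ satisfies* (2). We may assume that $\pi_i=\rho_i\lambda$ has finite entropy for $i=0,1$.

Let $\sigma^k$ be $\pi$ conditioned on $\{|x|\le k,\ |y|\le k\}$, a set of mass $m_k\to1$. By Lemma 1(a), $\sigma^k$ is minimal. By Theorem B, it is the plan that Lemma 2 provides for its marginals. Thus $\sigma^k$ satisfies (2).

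By dominated convergence, $\sigma^k_t\to\pi_t$ weakly and with second moments, hence in $W_2$. For $i=0,1$ we have $\sigma^k_i\le\pi_i/m_k$ and $\log\rho_i\circ p_i\in L^1(\pi)$, so
$$
\operatorname{Ent}(\sigma^k_i)\le\int\log\frac{\rho_i\circ p_i}{m_k}\,d\sigma^k\longrightarrow\operatorname{Ent}(\pi_i).
$$
Lower semicontinuity of the entropy proves the claim.

Now let $\mu,\nu\in\mathcal P_{ac}$, and let $\pi$ be the minimal plan between them. The segment $G(x,y):r\mapsto p_r(x,y)$ is a geodesic for every norm, so $\eta=G_\#\pi$ is an optimal geodesic plan. For $f,s,t$ as in the definition, the time-$r$ marginal of $(\operatorname{restr}_s^t)_\#(f\eta)$ is $\sigma_r$, where
$$
\sigma=(p_s,p_t)_\#\big((f\circ G)\,\pi\big).
$$
This plan is minimal by Lemma 1(a) and (c). By the claim it satisfies (2), which is the required inequality. ∎

The plan $\eta$ is concentrated on affine segments, and two such segments that agree on a time interval coincide. So the space is also weakly essentially non-branching, which is the remaining assertion of [M, Corollary 3.6].

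## 6. The stability theorem

This section is independent of Sections 3–5. The mechanism, lower semicontinuity followed by consistency, is that of [M]. We treat all the versions at once.

A *consistent geodesic flow* on $(M,d)$ is a measurable choice of a constant-speed geodesic $G(x,y):t\mapsto G_t(x,y)$ from $x$ to $y$, such that
$$
\operatorname{restr}_s^t\circ\,G=G\circ(G_s,G_t)\qquad(0<s<t<1).
$$
It is *$L$-Lipschitz* if each $G_t$ is $L$-Lipschitz for the $\ell^2$ product distance. In that case the identity extends by continuity to $0\le s<t\le1$.

A *consistent plan selection* for $G$ assigns to each pair $\mu,\nu\in\mathcal P_{ac}$ a $d^2$-optimal plan $\Pi(\mu,\nu)$, subject to the following rule. Let $f$ be a bounded probability density with respect to $\Pi(\mu,\nu)$, and let $0\le s<t\le1$. If $\sigma=(G_s,G_t)_\#(f\,\Pi(\mu,\nu))$ has marginals $\sigma_0,\sigma_1\in\mathcal P_{ac}$, then $\sigma=\Pi(\sigma_0,\sigma_1)$.

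**Theorem C** ([M, Propositions 2.5, 2.6, 2.8 and Corollary 2.7]). *Let $d_n$ be distances on $M$ inducing the topology of $d$, and let $G^n$ be consistent geodesic flows for $d_n$. Consider either of the following settings.*

*(i) $M$ is compact, $d_n\to d$ uniformly, and each $G^n$ is $L$-Lipschitz for $d_n$. Then a subsequence of $G^n$ converges uniformly to an $L$-Lipschitz consistent geodesic flow $G$ for $d$, and we pass to this subsequence.*

*(ii) $M$ is locally compact, $d_n\to d$ locally uniformly, $d_n\le\kappa d$ for a constant $\kappa$, and $G^n=G$ is a Lipschitz consistent geodesic flow for $d$.*

*Let $\Pi$ be a consistent plan selection for $G$. Suppose that for all $\mu,\nu\in\mathcal P_{ac}$ there are $d_n^2$-optimal plans $\pi^n$ such that:*

* *$\pi^n\to\Pi(\mu,\nu)$ weakly along a subsequence;*
* *the entropy is $K$-convex along $G^n_\#\pi^n$ with respect to $d_n$;*
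* *in setting (i), the entropies of the marginals of $\pi^n$ converge to $\operatorname{Ent}(\mu)$ and $\operatorname{Ent}(\nu)$; in setting (ii), the marginals of $\pi^n$ are $\mu$ and $\nu$.*

*Then $(M,d,\mathfrak m)$ is very strict $\mathsf{CD}(K,\infty)$.*

*Proof.* In setting (i), the continuous maps $(x,y,t)\mapsto G^n_t(x,y)$ satisfy a common Lipschitz bound for $d$, up to an additive error tending to $0$. They are therefore equicontinuous, and Arzelà–Ascoli gives a uniformly convergent subsequence. The Lipschitz bound, the geodesic property and the consistency identity all pass to the uniform limit $G$.

In either setting, fix $\mu,\nu$ of finite entropy and put $\pi=\Pi(\mu,\nu)$. By Skorokhod's representation theorem, along the given subsequence there are random pairs $(X_n,Y_n)\to(X,Y)$ almost surely, with laws $\pi^n$ and $\pi$. Then, almost surely,
$$
G^n_t(X_n,Y_n)\to G_t(X,Y),\qquad d_n(X_n,Y_n)\to d(X,Y).
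$$
The variables $d(o,G^n_t(X_n,Y_n))^2$ and $d_n(X_n,Y_n)^2$ are uniformly integrable. In setting (i) they are bounded. In setting (ii) they are at most a constant times $d(o,X_n)^2+d(o,Y_n)^2$, where $X_n$ and $Y_n$ have the fixed laws $\mu$ and $\nu$. Hence
$$
(G^n_t)_\#\pi^n\to(G_t)_\#\pi\ \text{ in }W_2,\qquad\int d_n^2\,d\pi^n\to W_2^2(\mu,\nu).
$$
By lower semicontinuity, the entropy is $K$-convex along $G_\#\Pi(\mu,\nu)$.

Finally, take any $\mu,\nu\in\mathcal P_{ac}$ and put $\eta=G_\#\Pi(\mu,\nu)$. Consistency of $G$ gives
$$
(\operatorname{restr}_s^t)_\#(f\eta)=G_\#\sigma,\qquad\sigma=(G_s,G_t)_\#\big((f\circ G)\,\Pi(\mu,\nu)\big).
$$
If a marginal of $\sigma$ has infinite entropy, there is nothing to prove. Otherwise $\sigma=\Pi(\sigma_0,\sigma_1)$, and the previous paragraph applies. ∎

## References

[AGS1] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

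[AGS2] L. Ambrosio, N. Gigli, G. Savaré, Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below, *Invent. Math.* 195 (2014), 289–391.

[AKP] L. Ambrosio, B. Kirchheim, A. Pratelli, Existence of optimal transport maps for crystalline norms, *Duke Math. J.* 125 (2004), 207–241.

[BB] S. Bianchini, M. Bardelloni, The decomposition of optimal transportation problems with convex cost, arXiv:1409.0515.

[CD] T. Champion, L. De Pascale, The Monge problem in $\mathbb R^d$, *Duke Math. J.* 157 (2011), 551–572.

[CH] F. Cavalletti, M. Huesmann, Existence and uniqueness of optimal transport maps, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015), 1367–1377.

[CM] F. Cavalletti, A. Mondino, Optimal maps in essentially non-branching spaces, *Commun. Contemp. Math.* 19 (2017); arXiv:1609.00782.

[G] N. Gigli, Optimal maps in non branching spaces with Ricci curvature bounded from below, *Geom. Funct. Anal.* 22 (2012), 990–999.

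[LMX] G. Liu, M. Magnabosco, Y. Xia, On the existence of $L^p$-optimal transport maps for norms on $\mathbb R^N$, arXiv:2410.22576.

[M] M. Magnabosco, A metric stability result for the very strict CD condition, arXiv:2102.00048.

[Mc] R. J. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997), 153–179.

[R] T. Rajala, Failure of the local-to-global property for CD(K,N) spaces, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 15 (2016), 45–68.

[RS] T. Rajala, K.-T. Sturm, Non-branching geodesics and optimal maps in strong CD(K,∞)-spaces, *Calc. Var. Partial Differential Equations* 50 (2014), 831–846.

[S] T. Schultz, Existence of optimal transport maps in very strict CD(K,∞)-spaces, *Calc. Var. Partial Differential Equations* 57 (2018); arXiv:1712.03670.

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
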